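\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\hR}{\widehat R}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\begin{document}
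\title[Degenerate double affine Hecke algebras in characteristic $p$]
{Simple modules over degenerate double affine Hecke algebras of type $A$
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all simple modules over the degenerate double affine Hecke
algebra of $\gl_n$ in characteristic $p>0$, with no restriction on $n$,
$p$, the level or the weights. The parameters are functions with values in
$p$-regular partitions, together with an irreducible Calogero--Moser pair
of matrices when the level is not in $\F_p^\times$. Each simple module is
constructed from restricted modules over rational Cherednik algebras, and
its dimension is expressed through theirs.
\end{abstract}
\maketitle

\begin{center}{\sc Introduction}\end{center}

Cherednik's degenerate double affine Hecke algebra $H_n(\kappa)$ of $\gl_n$
depends on a scalar $\kappa$, called the level. Over $\mathbb C$, and for a
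nonzero integer $\kappa$, Suzuki \cite{Su1} classified its simple modules
with integral weights. They are the simple quotients of certain induced
modules, and they are indexed by multisegments modulo translation by
$\kappa$. For other parameters in characteristic zero see \cite{Ch,Va}, and
for level zero see \cite{Ob}.

In this paper we solve the classification problem over a field $k$ of
characteristic $p>0$, for every level and all weights. The algebra is now a
finite module over its center. Every simple module is therefore
finite-dimensional and has a generalized weight space decomposition. The
induced modules of \cite{Su1} have infinitely many simple quotients, so new
parameters are needed.

Let $k$ be algebraically closed. The main result is
Theorem~\ref{th:main}, which says the following.

\smallskip\noindent
(a) If $\kappa\in\F_p^\times$, the simple modules correspond to the
functions $\bl$ from $k^\times\times k$ to $p$-regular partitions, of total
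size $n$.

\smallskip\noindent
(b) If $\kappa\notin\F_p^\times$, they correspond to pairs $(S,\bl)$. Here
$S$ is the conjugacy class of an irreducible pair $(X,Y)$ of $r\times r$
matrices with $X$ invertible and $XY-YX-1$ of rank one, or $S=0$ and $r=0$.
The function $\bl$ has total size $n-r$, and its values are $p$-regular
partitions \emph{with empty $p$-core}.

\smallskip
The bijection comes from equivalences of categories
(Theorems~\ref{th:local} and~\ref{th:level}), and it yields a dimension
formula. We also identify the modules with integral weights, which are the
counterpart of those in \cite{Su1}, and we treat fields that are not
algebraically closed.

The proof runs as follows. We view $H_n(\kappa)$ as a localization of the
rational Cherednik algebra, whose modules can be twisted by the
substitutions $x\mapsto x+f(y)$ and $y\mapsto y+f(x)$. If $x$ has several
eigenvalues on a module, the module is induced from smaller algebras. The
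main point is to find the modules that no substitution can split. At level
zero, an argument with additive polynomials shows that for $n>1$ they are
the translates of the restricted modules with empty core
(Lemma~\ref{lem:rigid}). A level outside $\F_p$ is reduced to level zero by
means of intertwiners.

The closest earlier results are these. Latour \cite{La} treated rank one.
For large $p$, Bezrukavnikov, Finkelberg and Ginzburg \cite{BFG} described
the center of the rational algebra and proved a derived equivalence with an
Azumaya algebra on the Hilbert scheme. They also noted that a parameter
$c\notin\F_p$ leads to the Calogero--Moser space with parameter $c^p-c$.
Bellamy and Martino \cite{BM} studied smoothness of the center when $p$
does not divide the order of the group. Varagnolo and Vasserot \cite{VV}
proved an analogue of \cite{BFG} at roots of unity of large order. The
restricted modules are studied in \cite{BC,BB}. We know of no earlier
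classification of all simple modules that covers $p\le n$ in general rank.
This is the range in which both components $S$ and $\bl$ in (b) can occur.

Several tools are borrowed. Induction is that of Bezrukavnikov and Etingof
\cite{BE}. Matrices are attached to modules as in \cite{EG}. The action of
substitutions on matrices is taken from \cite{BW}, and
Proposition~\ref{pr:sep} replaces Shiota's lemma in \cite{Wi}. The use of
weight idempotents in \S\ref{sec:level} follows \cite{Lu} and Webster's
work on Coulomb branches in characteristic $p$ \cite{We}.

We do not compute the dimensions of the restricted modules in general. The
dimension formula is made fully explicit for $\kappa\notin\F_p^\times$ and
$n<2p$.

\section{Degenerate double affine Hecke algebra}

Throughout, $k$ is algebraically closed of characteristic $p>0$, and
$\kappa\in k$. We write $[i,j]=\{i,i+1,\dots,j\}$. Let $W$ be the symmetric
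group on $[1,n]$, with transpositions $s_{ij}$ and $s_i=s_{i,i+1}$. Write
the group algebra of $\Z^n\rtimes W$ as
$k[x_1^{\pm1},\dots,x_n^{\pm1}]\rtimes W$, and put
$\pi=x_1s_1\cdots s_{n-1}$.

\begin{definition}
The algebra $H=H_n(\kappa)$ is the vector space
$k[\Z^n\rtimes W]\otimes k[u_1,\dots,u_n]$, in which both factors are
subalgebras and
\[
s_iu_i=u_{i+1}s_i-1,\qquad s_iu_j=u_js_i\ \ (j\ne i,i+1),\qquad
\pi u_j=u_{j+1}\pi
\]
for $i\in[1,n-1]$, $j\in[1,n]$. Here $u_j$ is defined for all $j\in\Z$ by
$u_{j+n}=u_j-\kappa$. A \emph{weight} of a module is a joint eigenvalue of
$u_1,\dots,u_n$.
\end{definition}

The rational Cherednik algebra $R=R_n(\kappa)$ is generated by
$k[x]\rtimes W$ and $k[y]\rtimes W$, with the two copies of $W$ identified,
subject to
\[
[y_i,x_j]=-s_{ij}\quad(i\ne j),\qquad
[y_i,x_i]=\kappa+\sum_{j\ne i}s_{ij}.
\]
We use three standard facts. They rest on identities over $\Z[\kappa]$, and
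so hold over $k$. First, $R=k[x]\otimes kW\otimes k[y]$ as a vector space
\cite{EG}. Second, $H=R[(x_1\cdots x_n)^{-1}]$, with
$u_i=x_iy_i+\sum_{j<i}s_{ji}$ \cite[Proposition 3.1]{Su2}. Third, after
inverting the $x_i-x_j$ we can write
\begin{equation}\label{eq:dunkl}
y_i=P_i-\sum_{j\ne i}(x_i-x_j)^{-1}s_{ij},\qquad
[P_i,P_j]=0,\quad[P_i,x_j]=\kappa\delta_{ij},
\end{equation}
and $R$ becomes the skew group algebra of $W$ over the localized algebra
generated by the $x_i$ and $P_i$ \cite[Proposition 4.5]{EG}. In particular
\begin{equation}\label{eq:comm}
[y_i,F]=\kappa\,\partial_iF+\sum_{j\ne i}\frac{F-s_{ij}(F)}{x_i-x_j}\,s_{ij}
\qquad(F\in k[x^{\pm1}]).
\end{equation}

Let $G$ be the group of substitutions in two noncommuting variables
generated by
\[
(x,y)\mapsto(x+f(y),y),\qquad(x,y)\mapsto(x,y+f(x))\qquad(f\in k[T]).
\]
It contains the translations and $\mathsf F:(x,y)\mapsto(y,-x)$. By
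\eqref{eq:comm} and the symmetry $\mathsf F$ of the relations, applying
$g\in G$ to all the pairs $(x_i,y_i)$ gives an automorphism $g^*$ of $R$
that fixes $W$. We write $gM$ for the twist of a module $M$ by $g^*$. In the
same way $y_i\mapsto y_i+f(x_i)$ is an automorphism of $H$ for
$f\in k[T^{\pm1}]$.

\begin{lemma}\label{lem:prod}
For $t\in k$ we have
$x_1\cdots x_n\prod_i(y_i-tx_i^{-1})=\prod_i(u_i-t)$ in $H$.
\end{lemma}
\begin{proof}
Put $\tau=(s_1\cdots s_{n-1})^{-1}y_1=\pi^{-1}u_1$. Then
$\pi^n=x_1\cdots x_n$, $\tau^n=y_1\cdots y_n$ and
$\pi^n\tau^n=u_1\cdots u_n$. This is the case $t=0$. The automorphism
$y_i\mapsto y_i-tx_i^{-1}$ sends $u_i$ to $u_i-t$.
\end{proof}

Put $q=1$ if $\kappa=0$, and $q=p$ otherwise. By \eqref{eq:comm} and
$\mathsf F$, the polynomial ring
\[
A=k[x_1^q,\dots,x_n^q]^W\otimes k[y_1^q,\dots,y_n^q]^W
\]
lies in the center $Z$ of $R$. The algebra $R$ is a free $A$-module of
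finite rank. Hence $Z$ is finite over $A$, all simple modules are
finite-dimensional, and each maximal ideal of $Z$ annihilates a simple
module. The finite-dimensional $H$-modules are the finite-dimensional
$R$-modules on which the $x_i$ are invertible.

Put $\delta=\prod_{i<j}(x_i-x_j)^{2q}$ and
$\delta'=\prod_{i<j}(y_i-y_j)^{2q}$. By \eqref{eq:dunkl},
\[
Z[\delta^{-1}]=k[x_1^q,\dots,x_n^q,P_1^q,\dots,P_n^q][\delta^{-1}]^W .
\]

\begin{lemma}\label{lem:normal}
We have $Z=Z[\delta^{-1}]\cap Z[\delta'^{-1}]$, and $Z$ is a normal domain.
\end{lemma}
\begin{proof}
The elements $\delta,\delta'$ are coprime in $A$ and $R$ is free over $A$.
So $R=R[\delta^{-1}]\cap R[\delta'^{-1}]$. The ring $Z[\delta^{-1}]$ is a
normal domain, and so is its image $Z[\delta'^{-1}]$ under $\mathsf F^*$.
\end{proof}

Let $\sigma$ be a multiset of $n$ elements of $k$. A finite-dimensional
module has \emph{$x$-support} $\sigma$ if every joint eigenvalue of
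$x_1,\dots,x_n$ is an ordering of $\sigma$. The $y$-support is defined in
the same way. Since $A$ is central, every indecomposable finite-dimensional
module has an $x$-support and a $y$-support.

\section{Restricted modules}

For a $p$-regular partition $\lambda$ of $n$, let $D^\lambda$ be the
corresponding simple $kW$-module, and put
\[
C_\lambda(t)=\prod_{(i,j)\in\lambda}\bigl(t-(j-i)\bigr)\in\F_p[t].
\]
We recall the following from \cite{JK,Kl}. The element
$\prod_i(t-\sum_{j<i}s_{ji})$ acts on $D^\lambda$ by $C_\lambda(t)$. The
modules $D^\lambda$ and $D^\mu$ lie in the same block if and only if
$C_\lambda=C_\mu$. The $p$-core of $\lambda$ is empty if and only if $p\mid n$
and $C_\lambda=(t^p-t)^{n/p}$.

A finite-dimensional $R$-module is \emph{restricted} if all $x_i$ and $y_i$
are nilpotent on it. Grade $R$ by $\deg x_i=1$, $\deg y_i=-1$, $\deg W=0$.
Let $L_\kappa(\lambda)$ be the unique graded simple quotient of
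$R\otimes_{k[y]\rtimes W}D^\lambda$, where the $y_i$ kill $D^\lambda$. The
next two lemmas are standard (cf.\ \cite{Go,BC}). We include proofs that
allow $p\le n$.

\begin{lemma}\label{lem:restr}
The $L_\kappa(\lambda)$ are the simple restricted modules, and they are
pairwise non-isomorphic.
\end{lemma}
\begin{proof}
The augmentation ideal $A_+$ of $A$ kills each $L_\kappa(\lambda)$ and each
simple restricted module. The algebra $R/A_+R$ is graded and
finite-dimensional. So its graded simple modules are simple, and each
simple module has a grading, unique up to shift \cite{GoG}. The lowest
component of such a module is a simple $kW$-module killed by the $y_i$, and
it determines the module.
\end{proof}

\begin{lemma}\label{lem:block}
Let $\kappa=0$. The element $\prod_i(t-u_i)$ is central and acts on
$L_0(\lambda)$ by $C_\lambda(t)$. The character by which $Z$ acts on
$L_0(\lambda)$ depends only on $C_\lambda$.
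\end{lemma}
\begin{proof}
Centrality follows from Lemma~\ref{lem:prod}. On $D^\lambda$, the element
$u_i$ acts as $\sum_{j<i}s_{ji}$. A homogeneous $z\in Z$ of nonzero degree
acts on $L_0(\lambda)$ by zero. If $\deg z=0$, write $z=z_0+z_1$ with
$z_0\in kW$ and $z_1\in\sum_iRy_i$. Then $z_0$ is central in $kW$, and $z$
acts on $D^\lambda$ as $z_0$ does.
\end{proof}

For $z=(a,b)\in k^2$, let $L_\kappa(\lambda)_z$ be the twist of
$L_\kappa(\lambda)$ by $(x,y)\mapsto(x+a,y+b)$.

\section{Induced modules}

Let $\sigma_1,\dots,\sigma_s$ be pairwise disjoint multisets in $k$, of
sizes $n_1,\dots,n_s$ with sum $n$. Let $\sigma$ be their union. Divide
$[1,n]$ into consecutive intervals $J_\alpha$ of lengths $n_\alpha$. Write
$i\sim j$ if $i$ and $j$ lie in the same interval. Put
$W_\nu=\prod_\alpha\mathfrak S_{J_\alpha}$ and
$R_\nu=\bigotimes_\alpha R_{n_\alpha}(\kappa)$.

For $M$ with $x$-support $\sigma$, let $\Res M$ be the sum of the joint
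generalized eigenspaces of $x$ on which $(x_i)_{i\in J_\alpha}$ has an
ordering of $\sigma_\alpha$ as eigenvalue, for every $\alpha$.

\begin{proposition}[{cf.\ \cite[Theorem 3.2]{BE}}]\label{pr:ind}
{\rm(i)} The operators $x_i$, $W_\nu$ and
$\tilde y_i=y_i+\sum_{j\not\sim i}(x_i-x_j)^{-1}s_{ij}$ make $\Res M$ an
$R_\nu$-module. The functor $\Res$ is an equivalence from $R$-modules with
$x$-support $\sigma$ to $R_\nu$-modules with $x$-supports
$(\sigma_\alpha)$. Its inverse $\Ind$ multiplies dimensions by
$n!/\prod_\alpha n_\alpha!$.

\noindent{\rm(ii)} Let $z\in Z$. Suppose that $z=z'/d$ as a function of $x$
and $P$, where $z'$ is central in $R_\nu$ and $d\in k[x^q]^{W_\nu}$ does not
vanish at $(\sigma_\alpha)$. Then $z$ acts on $\Res M$ as $z'/d$.
\end{proposition}
\begin{proof}
Complete $R$ at the maximal ideal of $k[x^q]^W$ given by $\sigma$. The
resulting algebra $\hR$ embeds in $\hR[\delta^{-1}]$. The completion of
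$k[x]$ is a product of power series rings, one for each ordering of
$\sigma$. Let $e$ be its idempotent with $eM=\Res M$. The conjugates
$wew^{-1}$, $w\in W/W_\nu$, are orthogonal with sum $1$. Also $e$ commutes
with the $P_i$, because a derivation kills idempotents.

We have $\tilde y_i=P_i-\sum_{j\sim i,\,j\ne i}(x_i-x_j)^{-1}s_{ij}$. By
\eqref{eq:dunkl} for $R_\nu$, the elements $x_ie$, $W_\nu e$, $\tilde y_ie$
define an embedding of the corresponding completion of $R_\nu$ in
$e\hR[\delta^{-1}]e$. Call its image $B$. For $j\not\sim i$ the element
$(x_i-x_j)^{-1}s_{ij}e$ lies in $\hR$, so $B\subset\hR$. The subalgebra
$\bigoplus_{w,w'\in W/W_\nu}wBw'^{-1}$ contains $W$, the completion of
$k[x]$ and all $y_ie$. Hence it equals $\hR$, which is thus a matrix
algebra over $B=e\hR e$. This proves (i). The identity in (ii) holds in
$e\hR[\delta^{-1}]e$, and therefore in $B$.
\end{proof}

The proof gives an isomorphism of algebras, so the proposition may also be
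applied to one factor of a tensor product. The formula for $\tilde y_i$
shows that $\Res$ is transitive.

\section{Set of parameters}

Let $\cM_n$ be the reduced variety of quadruples $(X,Y,v,\varphi)$ with
\begin{equation}\label{eq:cm}
XY-YX+v\varphi=1,
\end{equation}
where $X,Y$ are $n\times n$ matrices, $v$ is a column and $\varphi$ is a
row. Put $\cC_n=\Spec k[\cM_n]^{GL_n}$. The group $G$ acts on $\cM_n$ and
$\cC_n$ by substitution in $(X,Y)$.

The irreducible solutions of $XY-YX=1$ are the simple modules $V_z$ of the
Weyl algebra, $z=(a,b)\in k^2$. Here $V_z$ has dimension $p$, the matrices
$X-a$ and $Y-b$ are nilpotent on it, and
\begin{equation}\label{eq:weyl}
\det(t-XY)=t^p-t-(ab)^p\quad\text{on }V_z.
\end{equation}
We regard $V_z$ as a quadruple with $v=0$, $\varphi=0$, and define $g(z)$ by
$gV_z=V_{g(z)}$. For $r\ge1$, let $\Sigma_r$ be the set of conjugacy classes
of irreducible pairs of $r\times r$ matrices such that $XY-YX-1$ has rank
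one. Such a pair determines a quadruple up to conjugacy. Put
$\Sigma_0=\{0\}$.

\begin{lemma}\label{lem:points}
Each point of $\cC_n$ has a unique expression
$S\oplus\bigoplus_zV_z^{\oplus m_z}$ with $S\in\Sigma_r$ and
$r+p\sum_zm_z=n$.
\end{lemma}
\begin{proof}
A quadruple is a representation of dimension $(1,n)$ of a quiver with two
vertices. Points of $\cC_n$ are closed orbits, that is, semisimple
representations \cite{Ki}. The simple ones of dimension $(0,*)$ are the
$V_z$. By \eqref{eq:cm}, a subspace stable under $X$ and $Y$ either contains
$v$ or lies in $\ker\varphi$. Hence the simple ones of dimension $(1,r)$ are
the elements of $\Sigma_r$.
\end{proof}

For $a,b\in k^n$ with the $a_i$ distinct, let $\CM(a,b)$ be the quadruple
with
\[
X=\operatorname{diag}(a_i),\qquad Y_{ii}=b_i,\qquad
Y_{ij}=-(a_i-a_j)^{-1}\ \ (i\ne j),
\]
and with all entries of $v$ and $\varphi$ equal to $1$. It belongs to
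$\Sigma_n$, since no proper nonzero coordinate subspace is stable under $Y$.
Any quadruple in which $X$ has distinct eigenvalues is conjugate to some
$\CM(a,b)$.

\begin{lemma}[cf.\ \cite{Wi,GG}]\label{lem:dense}
The points $\CM(a,b)$ are dense in $\cC_n$.
\end{lemma}
\begin{proof}
Every component of $\cM_n$ has dimension at least $n^2+2n$. Fix $X$ with $j$
distinct eigenvalues and with centralizer algebra $\mathfrak z$ of dimension
$d$. Equation \eqref{eq:cm} can be solved for $Y$ exactly when
$\varphi cv=\tr c$ for all $c\in\mathfrak z$. The solutions then form an
affine space of dimension $d$. For given $v$, the admissible $\varphi$ form
a set of dimension at most $n-\dim\mathfrak zv$.

The group $\mathfrak z^\times$ has finitely many orbits on $k^n$, as one
sees by multiplying the components of $v$ in the Jordan blocks by units.
The orbit of $v$ has dimension $\dim\mathfrak zv$. So the fiber of $\cM_n$
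over $X$ has dimension at most $d+n$. The matrices with the same Jordan type
as $X$, the eigenvalues being allowed to vary, form a family of dimension
$n^2-d+j$. The total is at most $n^2+n+j$. Thus $j=n$ at the generic point
of each component.
\end{proof}

Let $(X_\alpha,Y_\alpha,v_\alpha,\varphi_\alpha)$ be quadruples such that
the $X_\alpha$ have pairwise disjoint spectra $\sigma_\alpha$. Their
\emph{gluing} has $X=\bigoplus X_\alpha$, $v=(v_\alpha)$ and
$\varphi=(\varphi_\alpha)$. The diagonal blocks of $Y$ are the $Y_\alpha$,
and the other blocks are the unique solutions of
\[
X_\alpha Y_{\alpha\beta}-Y_{\alpha\beta}X_\beta=-v_\alpha\varphi_\beta .
\]
Gluing is an equivariant morphism on the locus where the resultants of the
characteristic polynomials of the $X_\alpha$ do not vanish. It therefore
induces a morphism from an open subset of $\prod\cC_{n_\alpha}$ to $\cC_n$.

Fix the $\sigma_\alpha$, with union $\sigma$. The projections onto the
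corresponding sums of generalized eigenspaces are fixed polynomials in $X$.
So the locus in $\cM_n$ where $X$ has spectrum $\sigma$ is the homogeneous
bundle over $GL_n/\prod GL_{n_\alpha}$ whose fiber is the product of the
corresponding loci in the $\cM_{n_\alpha}$. Consequently gluing is a
bijection between the tuples of points with spectra $(\sigma_\alpha)$ and
the points of $\cC_n$ with spectrum $\sigma$. A piece with $v_\alpha=0$ and
$\varphi_\alpha=0$ becomes a direct summand. The quadruple $\CM(a,b)$ is the
gluing of the quadruples $\CM$ attached to any division of the indices into
blocks.

\begin{definition}
Let $\cP_\kappa$ be the set of all $p$-regular partitions if
$\kappa\in\F_p^\times$, and the set of those with empty $p$-core otherwise.
Let $\cS_n(\kappa)$ be the set of pairs $(S,\bl)$, where $S\in\Sigma_r$ and
$\bl:k^2\to\cP_\kappa$ satisfy
\[
r+\sum_{z\in k^2}|\bl(z)|=n,\qquad\text{and}\qquad
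r=0\ \text{ if }\kappa\in\F_p^\times .
\]
Let $\cS_n^\times(\kappa)$ be the subset where $X$ is invertible on $S$ and
$\bl(0,b)=\emptyset$ for all $b\in k$.
\end{definition}

\section{Central characters}

\begin{proposition}\label{pr:psi}
Let $\kappa=0$. For $f\in k[\cC_n]$, the element $f^\natural=f(\CM(x,P))$ of
$Z[\delta^{-1}]$ lies in $Z$. Thus each simple $R$-module $L$ has a point
$\psi(L)\in\cC_n$ such that $f^\natural$ acts on $L$ by $f(\psi(L))$.
Moreover:

\noindent{\rm(i)} $\psi(gL)=g\psi(L)$ for $g\in G$.

\noindent{\rm(ii)} The map $f\mapsto f^\natural$ sends $\det(t-X)$,
$\det(t-Y)$, $\det(t-XY)$ to $\prod(t-x_i)$, $\prod(t-y_i)$, $\prod(t-u_i)$.

\noindent{\rm(iii)} If the $L_\alpha$ have disjoint $x$-supports, then
$\psi(\Ind\boxtimes_\alpha L_\alpha)$ is the gluing of the $\psi(L_\alpha)$.

\noindent{\rm(iv)} Every point of $\cC_n$ is of the form $\psi(L)$.
\end{proposition}
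\begin{proof}
Call a simple module $L$ \emph{regular} if $\delta$ is nonzero on it. By
\eqref{eq:dunkl}, such a module has a basis $wv_0$ $(w\in W)$, where $(x,P)$
acts on $v_0$ by some $(a,b)$. Let $v_j$ be the sum of the basis vectors on
which $x_1=a_j$. The $v_j$ form a basis of the invariants $L^{W_1}$ of the
stabilizer $W_1$ of $1$. Formula \eqref{eq:dunkl} gives
\[
x_1v_j=a_jv_j,\qquad y_1v_j=b_jv_j-\sum_{i\ne j}(a_i-a_j)^{-1}v_i .
\]
So $f^\natural$ acts on $L$ by the value of $f$ at the pair
$(x_1,y_1)|_{L^{W_1}}$.

Twisting by $g$ leaves $L^{W_1}$ unchanged and applies $g$ to this pair.
Hence $g^*(f^\natural)$ and $(f\circ g)^\natural$ agree on $L$ whenever $L$
and $gL$ are regular. This condition defines a dense open subset of
$\Spec Z$, so $g^*(f^\natural)=(f\circ g)^\natural$. Taking $g=\mathsf F$
shows that every $f^\natural$ lies in $Z[\delta'^{-1}]$. By
Lemma~\ref{lem:normal} it lies in $Z$. We have also proved (i).

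The first case of (ii) is clear, and the second follows from (i). By (i)
again, $\det(Y+h(X))^\natural=\prod(y_i+h(x_i))$ for $h\in k[T]$. On a
regular module with invertible $x_i$, we may choose $h$ with
$h(x_i)=-tx_i^{-1}$ and $h(X)=-tX^{-1}$. Lemma~\ref{lem:prod} then gives the
third case on a dense subset of $\Spec Z$, which suffices.

The composite of $f$ with gluing is $f'/d$, where
$f'\in\bigotimes k[\cC_{n_\alpha}]$ and $d$ is a product of resultants. Since
$\CM(x,P)$ is the gluing of its blocks, $f^\natural=f'^\natural/d^\natural$.
So (iii) follows from Proposition~\ref{pr:ind}(ii).

By (ii), the image of $k[\cC_n]$ in $Z$ contains $A$. Hence
$\Spec Z\to\cC_n$ is finite, and its image is closed. The image contains all
$\CM(a,b)$, so (iv) follows from Lemma~\ref{lem:dense}.
\end{proof}

For large $p$, the description of $Z$ in the next proposition is due to
\cite{BFG}.

\begin{proposition}\label{pr:center}
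Let $\kappa\in\F_p^\times$. Then
$Z=k[x_1^p,\dots,x_n^p,P_1^p,\dots,P_n^p]^W$, and
\[
\prod_i(t-y_i^p)=\prod_i(t-P_i^p),\qquad
\prod_i(u_i^p-u_i-t)=\prod_i(x_i^pP_i^p-t).
\]
\end{proposition}
\begin{proof}
Put $\Delta=\prod_{i<j}(x_i-x_j)$. For an integer $m\ge0$, put
$\nabla_i(m)=\partial_i+m\sum_{j\ne i}(x_i-x_j)^{-1}(1-s_{ij})$. For a
polynomial $F$ over $\Z$, let $F_m$ be the differential operator obtained
from $F(\nabla(m))$ by moving the permutations to the right and replacing
them by $1$. Its coefficients lie in $\Z[x,\Delta^{-1}]$. Heckman's shift
relation \cite{He} states that, for symmetric $F$,
\[
Q_mF_m=F_{m+1}Q_m,\qquad\text{where }Q_m=\Delta^{-1}\Delta_m .
\]
The principal symbol of $Q_m$ is $\Delta(\partial)/\Delta(x)$, which is
nonzero modulo $p$.

Reduce modulo $p$, and let $F$ be a symmetric polynomial in the $p$-th
powers of the variables. Then $F(\nabla(m))$ is central in the skew group
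algebra. So it equals $F_m$ and commutes with $Q_m$. The ring of crystalline
differential operators is a domain, whence $F_{m+1}=F_m$. It follows that
$F(\nabla(m))=F(\partial)$ for all $m$. Choose $m$ with $m\kappa=1$. In
\eqref{eq:dunkl} we may take $P_i=\Delta^{-m}\kappa\partial_i\Delta^m$ and
$y_i=\kappa\nabla_i(m)$. Then $P_i^p=\kappa^p\partial_i^p$, and the first
identity follows.

Thus $k[x^p,P^p]^W$ contains $A$. It is normal and finite over $A$, and it
has the same fraction field as $Z$. By Lemma~\ref{lem:normal} it equals $Z$.

Finally, apply $y_i\mapsto y_i-sx_i^{-1}$ $(s\in k)$ to
$\prod y_i^p=\prod P_i^p$, and multiply by $(x_1\cdots x_n)^p$. By
Jacobson's formula, $(P_i-sx_i^{-1})^p=P_i^p-(s^p-s)x_i^{-p}$. The right side
becomes $\prod(x_i^pP_i^p-(s^p-s))$. Conjugation by $x_1\cdots x_n$ sends
$u_i$ to $u_i-\kappa$. So, by Lemma~\ref{lem:prod}, the left side becomes
\[
\prod_i\prod_{j\in\F_p}(u_i-s-j\kappa)=\prod_i\bigl(u_i^p-u_i-(s^p-s)\bigr).
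\]
Every $t\in k$ has the form $s^p-s$.
\end{proof}

For $\kappa\in\F_p^\times$ and $L$ simple, let $\psi(L)$ be the multiset
$\{(a_i,b_i)\}$ of $n$ points of $k^2$ such that $Z$ acts by evaluation at
$x_i^p=a_i^p$, $P_i^p=b_i^p$. Then $\{a_i\}$ and $\{b_i\}$ are the
$x$-support and the $y$-support of $L$. By Proposition~\ref{pr:ind}(ii),
$\psi(\Ind\boxtimes L_\alpha)$ is the union of the $\psi(L_\alpha)$.

For any $\kappa\in\F_p$, the category of finite-dimensional $R$-modules is
the direct sum of the categories $\cO_\xi$ of modules whose composition
factors satisfy $\psi(L)=\xi$. We attach data $(S,(n_z))$ to $\xi$. If
$\kappa\ne0$, then $S=0$ and $n_z$ is the multiplicity of $z$ in $\xi$. If
$\kappa=0$, then $\xi=S\oplus\bigoplus_zV_z^{\oplus n_z/p}$.

\section{Classification of simple modules}

We attach an $R$-module $L(S,\bl)$ to each $(S,\bl)\in\cS_n(\kappa)$. Below,
$z=(a,b)$ runs over the points with $\bl(z)\ne\emptyset$.

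If $\kappa\in\F_p^\times$, put
\[
N_a=\mathsf F^{-1}\Ind\boxtimes_b\,\mathsf FL_\kappa(\bl(a,b))_{(a,b)},
\qquad L(0,\bl)=\Ind\boxtimes_aN_a .
\]

Let $\kappa=0$, and put $\xi=S\oplus\bigoplus_zV_z^{\oplus|\bl(z)|/p}$. We
say that $g\in G$ \emph{separates} $\xi$ if $gS=\CM(c,d)$ for some
$c,d\in k^r$, and the $c_i$ and the first coordinates of the $g(z)$ are all
distinct. Such a $g$ exists by Proposition~\ref{pr:sep}. Let $k_{(c_i,d_i)}$
be the one-dimensional module over $R_1(0)=k[x,y]$ at $(c_i,d_i)$, and put
\[
L(S,\bl)=g^{-1}\Ind\Bigl(\boxtimes_i\,k_{(c_i,d_i)}\ \boxtimes\
\boxtimes_z\,L_0(\bl(z))_{g(z)}\Bigr).
\]

If $\kappa\notin\F_p$, then $\cS_n(\kappa)=\cS_n(0)$. We let $L(S,\bl)$ be
the module that corresponds to the level zero module under
Theorem~\ref{th:level}.

\begin{theorem}\label{th:main}
Let $n\ge1$, and let $p$ and $\kappa\in k$ be arbitrary. The map
$(S,\bl)\mapsto L(S,\bl)$ is a bijection from $\cS_n^\times(\kappa)$ to the
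set of isomorphism classes of simple $H_n(\kappa)$-modules, and it is
independent of the choices made. It extends to a bijection from
$\cS_n(\kappa)$ to the set of isomorphism classes of simple
$R_n(\kappa)$-modules. We have
\[
\dim L(S,\bl)=
\begin{cases}
\displaystyle n!\prod_z\frac{\dim L_\kappa(\bl(z))}{|\bl(z)|!}
&(\kappa\in\F_p),\\[3ex]
\displaystyle p^n\,n!\prod_z\frac{\dim L_0(\bl(z))}{|\bl(z)|!}
&(\kappa\notin\F_p).
\end{cases}
\]
\end{theorem}

We deduce this from the following two theorems. All proofs are given in
the remaining sections.

\begin{theorem}\label{th:local}
Let $\kappa\in\F_p$, and let $\xi$ have data $(S,(n_z))$ with
$S\in\Sigma_r$. Then $\cO_\xi$ is equivalent to the category of
finite-dimensional modules over
\[
k[t_1,\dots,t_{2r}]\otimes\bigotimes_zR_{n_z}(\kappa)
\]
on which the $t_i$ are nilpotent, and whose composition factors over each
$R_{n_z}(\kappa)$ are among the $L_\kappa(\lambda)$, $\lambda\in\cP_\kappa$.
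The equivalence divides dimensions by $n!/\prod_zn_z!$, and it sends
$L(S,\bl)$ to $\boxtimes_zL_\kappa(\bl(z))$.
\end{theorem}

\begin{theorem}\label{th:level}
Let $\kappa\notin\F_p$. There is an equivalence from finite-dimensional
$R_n(\kappa)$-modules to finite-dimensional $R_n(0)$-modules which divides
dimensions by $p^n$. It restricts to an equivalence between the
finite-dimensional modules over $H_n(\kappa)$ and over $H_n(0)$.
\end{theorem}

\begin{corollary}\label{cor:integral}
Let $\kappa\in\F_p$. The weights of the $H_n(\kappa)$-module $L(S,\bl)$ lie
in $\F_p^n$ if and only if $\bl(a,b)=\emptyset$ for $b\ne0$ and the
eigenvalues of $XY$ on $S$ lie in $\F_p$. In particular, for
$\kappa\in\F_p^\times$ the simple modules with integral weights correspond
to the functions from $k^\times$ to $p$-regular partitions of total size $n$.
\end{corollary}

\begin{corollary}\label{cor:field}
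Let $k_0$ be any field of characteristic $p$, with algebraic closure $k$,
and let $\kappa\in k_0$. The simple modules over the algebra $H_n(\kappa)$
defined over $k_0$ correspond bijectively to the $\Aut(k/k_0)$-orbits on
$\cS_n^\times(\kappa)$.
\end{corollary}

\begin{corollary}\label{cor:euler}
Let $E(m,i)$ be the number of permutations of $m$ letters with $i$ descents.
The $p-1$ modules $L_0(\lambda)$ with $\lambda\in\cP_0$, $|\lambda|=p$, have
dimensions $p\,E(p-1,i)$, $i\in[0,p-2]$, in some order.
\end{corollary}

\begin{remark}
Let $\kappa\notin\F_p^\times$. If $n<p$, then $\bl$ is empty and
Theorem~\ref{th:main} has the same form as the level zero result in
characteristic zero \cite{EG,Ob}. If $n<2p$, Theorem~\ref{th:main} and
Corollary~\ref{cor:euler} give the dimensions of all simple modules.
\end{remark}

\section{Proof of Theorem~\ref{th:local}}

\noindent\underline{\it The case $\kappa\in\F_p^\times$.}
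Let $\xi_a$ be the part of $\xi$ with first coordinate $a$. By
Proposition~\ref{pr:ind} and the compatibility of $\psi$ with $\Ind$, we may
replace $R$ by $\bigotimes_aR_{|\xi_a|}(\kappa)$ and $\xi$ by $(\xi_a)$.

A multiset whose points have the same first coordinate, or the same second
coordinate, is determined by its two projections. So $\cO_{\xi_a}$ is
characterized by its $x$-support and $y$-support. Twisting by $\mathsf F$
carries it to the category at the multiset $\{(b,-a)\mid(a,b)\in\xi_a\}$.
Apply Proposition~\ref{pr:ind} again, and then undo $\mathsf F$. We obtain
the modules over $\bigotimes_zR_{n_z}(\kappa)$ on which the factor indexed by
$z=(a,b)$ has $x_i-a$ and $y_i-b$ nilpotent. Translations make these
modules restricted, and Lemma~\ref{lem:restr} applies. The two uses of
$\Res$ together divide dimensions by $n!/\prod_zn_z!$.\qed

\medskip
For the rest of this section, $\kappa=0$.

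\begin{lemma}\label{lem:nilp}
Let $X$ and $Y$ be nilpotent at $\xi\in\cC_n$. Then $\xi=\psi(L_0(\lambda))$
for some $\lambda$, and
\[
\det(t-X(Y+1))=\det(t-XY)=C_\lambda(t).
\]
This polynomial determines $\xi$. In particular, $\psi(L_0(\lambda))$ is a
direct sum of copies of $V_0$ if and only if $\lambda$ has empty core.
\end{lemma}
\begin{proof}
By Proposition~\ref{pr:psi}(ii),(iv), $\xi=\psi(L)$ for a restricted simple
module $L=L_0(\lambda)$. By Lemma~\ref{lem:block}, $\det(t-XY)=C_\lambda(t)$,
and $\xi$ depends only on $C_\lambda$. The last assertion now follows from
\eqref{eq:weyl}.

There are only finitely many such points $\xi$. So each is fixed by the
scalings $(X,Y)\mapsto(\gamma X,\gamma^{-1}Y)$, $\gamma\in k^\times$. Hence
$\det(t-X(Y+\gamma))$ is independent of $\gamma\ne0$, and it equals its value
at $\gamma=0$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\xi\in\cC_n$. Suppose that $X+f(Y)$ has only one eigenvalue for every
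$f\in k[T]$. Then $n=1$, or $\xi=V_z^{\oplus n/p}$ for some $z$.
\end{lemma}
\begin{proof}
The matrix $\varepsilon X+Y$ has one eigenvalue for all $\varepsilon\ne0$,
and hence also for $\varepsilon=0$. After a translation we may assume that
$X$ and $Y$ are nilpotent. Let $\lambda$ be as in Lemma~\ref{lem:nilp}.

Since $(Y+1)^{-1}$ is a polynomial in $Y$, the matrix $t(Y+1)^{-1}-X$ has a
single eigenvalue $c(t)$. Write $n=\ell n'$, where $\ell$ is a power of $p$
and $p\nmid n'$, and put $h(t)=c(t)^\ell$. As $\det(Y+1)=1$,
\[
\Phi(t,\alpha):=\det\bigl(t-(X+\alpha)(Y+1)\bigr)
=(c(t)-\alpha)^n=(h(t)-\alpha^\ell)^{n'} .
\]
The coefficient of $\alpha^{n-\ell}$ shows that $h$ is a polynomial. We have
$h(0)=0$, and $h^{n'}=C_\lambda$ by Lemma~\ref{lem:nilp}.

For $s\in k$, put $X_s=X+c(s)-s(Y+1)^{-1}$. The pair $(X_s,Y)$ is nilpotent
and defines a point of $G\xi$. Moreover
\[
\det\bigl(t-X_s(Y+1)\bigr)=\Phi(t+s,c(s))=\bigl(h(t+s)-h(s)\bigr)^{n'} .
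\]
By Lemma~\ref{lem:nilp}, all roots of $h(t+s)-h(s)\in k[t]$ lie in $\F_p$.
Its degree and leading coefficient do not depend on $s$, so it takes only
finitely many values as $s$ varies. It depends polynomially on $s$, and is
therefore constant in $s$. Thus
\[
h(t+s)=h(t)+h(s).
\]
It follows that the roots of $h$ form a subgroup of $\F_p$ and have equal
multiplicities. So $C_\lambda$ is $t^n$ or $(t^p-t)^{n/p}$. In the first case
$n=1$, because a larger partition has a node of residue $\pm1$. In the
second case $\xi=V_0^{\oplus n/p}$ by Lemma~\ref{lem:nilp}.
\end{proof}

\begin{proposition}\label{pr:sep}
Every $\xi\in\cC_n$ is separated by some $g\in G$.
\end{proposition}
\begin{proof}
Choose $g$ so that the number $s$ of distinct eigenvalues of $X$ at $g\xi$ is
maximal. Represent $g\xi$ by a quadruple. It is the gluing of quadruples
$(X_\alpha,Y_\alpha,v_\alpha,\varphi_\alpha)$, $\alpha\in[1,s]$, in which each
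$X_\alpha$ has one eigenvalue. We claim that each piece satisfies the
hypothesis of Lemma~\ref{lem:rigid}.

Suppose instead that $X_1+f(Y_1)$ has at least two eigenvalues. By adding a
constant to $f$, we may assume that none of them is an eigenvalue of
$X_2,\dots,X_s$. Let $D\in k[X]$ be the projection onto the blocks
$\alpha\ne1$. Over $k((\varepsilon))$, put $Y'=Y+\varepsilon^{-1}D$. The
matrix $\varepsilon Y'$ reduces to $D$ modulo $\varepsilon$. By Hensel's
lemma there is an idempotent $E\in k[[\varepsilon]][\varepsilon Y']$ that
reduces to $1-D$. Then $EDE\equiv0$ modulo $\varepsilon^2$. So
\[
EY'=EYE+\varepsilon^{-1}EDE
\]
has entries in $k[[\varepsilon]]$ and reduces to $Y_1\oplus0$.

The matrix $Ef(EY')$ is a polynomial in $Y'$. The matrix $X+Ef(EY')$ reduces
to $(X_1+f(Y_1))\oplus X_2\oplus\cdots\oplus X_s$, so it has more than $s$
distinct eigenvalues. We have found $\gamma$ and a polynomial $F$ of degree
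less than $n$, over an extension of $k$, such that $X+F(Y+\gamma D)$ has more
than $s$ eigenvalues. This is an open condition on $(\gamma,F)$ defined over
$k$. Hence it has a solution over $k$. This contradicts the choice of $g$ and
proves the claim.

By Lemma~\ref{lem:rigid}, each piece has size one or defines a point
$V_z^{\oplus m}$. The pieces of size one glue to some $\CM(c,d)$, and the
others become direct summands. By the uniqueness in Lemma~\ref{lem:points},
$g$ separates $\xi$.
\end{proof}

\noindent\underline{\it The case $\kappa=0$.}
Let $g$ separate $\xi$. Twisting by $g$ identifies $\cO_\xi$ with
$\cO_{g\xi}$. The point $g\xi$ is the gluing of the points
$(c_i,d_i)\in\cC_1$ and $V_{g(z)}^{\oplus n_z/p}\in\cC_{n_z}$. No other tuple
with the same spectra has this gluing. By Propositions~\ref{pr:ind}
and~\ref{pr:psi}(iii), $\Res$ identifies $\cO_{g\xi}$ with the category of
finite-dimensional modules over
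$R_1(0)^{\otimes r}\otimes\bigotimes_zR_{n_z}(0)$ at this tuple. It divides
dimensions by $n!/\prod_zn_z!$. Translate each point to the origin. Since
$R_1(0)=k[x,y]$, Lemma~\ref{lem:nilp} shows that we obtain the category in
the theorem.\qed

\begin{lemma}\label{lem:indep}
The isomorphism class of $L(S,\bl)$ does not depend on $g$.
\end{lemma}
\begin{proof}
Fix a simple module $L\in\cO_\xi$ and a point $z$ with $N=n_z>0$. We show
that the partition assigned to $L$ at $z$ is the same for all separating
$g$.

Any two elements of $G$ lie in a family $g_b$ parametrized by an affine
space $B$. Indeed, take alternating words of a fixed length in the two kinds
of generators, with polynomials of bounded degree. The $p$-th powers of the
coordinates of $g_b(z)$ are polynomial in $b$. After pulling back by the
Frobenius map of $B$, the coordinates themselves are polynomial. Composing
with translations, we may assume that $g_b(z)=0$. The $b$ for which $g_b$
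separates $\xi$ form a nonempty open set $B_0$, since they are the points
where $X$ has the greatest possible number of eigenvalues.

For $b\in B_0$, each $x_i$ is annihilated on $g_bL$ by $t^N\chi_b(t)$, the
characteristic polynomial of $X$ at $g_b\xi$, and $\chi_b(0)\ne0$. Let $M_b$
be the largest subspace of $g_bL$, stable under the $x_i$, on which
$x_1,\dots,x_N$ are nilpotent and the other $x_i$ are invertible. It is the
image of an idempotent that depends regularly on $b$. The action of $R_N(0)$
on $M_b$ given by Proposition~\ref{pr:ind} also depends regularly on $b$.

By transitivity of $\Res$, the module $M_b$ is a direct sum of copies of
$L_0(\lambda_b)$, where $\lambda_b$ is the partition assigned by $g_b$. So
the characteristic polynomial on $M_b$ of any element of $R_N(0)$ takes
finitely many values. It is constant because $B_0$ is connected. By the
Brauer--Nesbitt theorem, $\lambda_b$ is constant.
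\end{proof}

\section{Proof of Theorem~\ref{th:level}}\label{sec:level}

Let $\Gamma$ be the group of bijections $w$ of $\Z$ with $w(i+n)=w(i)+n$. It
acts on $k(u)$ by $w(u_i)=u_{w(i)}$. Let $\rho(i)=i+1$. For $i\in[1,n-1]$,
let $r_i$ exchange $i+jn$ and $i+1+jn$ for all $j$, and put
$d_i=u_i-u_{i+1}$. At any level, the formulas
\begin{equation}\label{eq:emb}
u_i\mapsto u_i,\qquad\pi\mapsto\rho,\qquad
s_i\mapsto(1+d_i^{-1})r_i-d_i^{-1}
\end{equation}
define the usual embedding $H\to k(u)\rtimes\Gamma$ \cite{Lu,Ch}. It is
injective by triangularity in the Bruhat order. The subalgebra $R$ is
generated by $k[u]$, the $s_i$, $\rho$ and $\rho^{-1}u_1$.

Now let $\kappa\notin\F_p$. Put
\[
\wp(t)=\frac{t^p-\kappa^{p-1}t}{1-\kappa^{p-1}}
=\frac{\prod_{j\in\F_p}(t+j\kappa)}{1-\kappa^{p-1}},\qquad U_i=\wp(u_i).
\]
The map $\wp$ is additive and \'etale, $\wp(1)=1$, and $U_{i+n}=U_i$. Let
$\Gamma'\subset\Gamma$ be the stabilizer of $I_0=[1,n]+pn\Z$. The increasing
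bijection $\Z\to I_0$ that fixes $1$ identifies $\Gamma$ with $\Gamma'$. It
sends $r_i$ to $r_i$, and $\rho$ to the element $\rho'$ that moves each point
of $I_0$ to the next one. By \eqref{eq:emb} at level zero, the elements
\[
U_i,\qquad(1+\wp(d_i)^{-1})r_i-\wp(d_i)^{-1},\qquad\rho',\qquad\rho'^{-1}U_1
\]
generate a subalgebra $R'\cong R_n(0)$ of $k(u)\rtimes\Gamma$.

The ring $k[U]^W$ is central in $k(u)\rtimes\Gamma$ and lies in both $R$ and
$R'$. Complete at one of its maximal ideals, obtaining $\hR$ and $\hR'$. By
flatness, both embed in the corresponding base change of
$k(u)\rtimes\Gamma$. The completion of $k[u]$ is
$O=\prod_{a\in\Omega}k[[u-a]]$, where $\Omega\subset k^n$ is the preimage
under $\wp$ of a $W$-orbit. Let $e_a$ be the idempotents of $O$. Extend each
$a$ to $\Z$ by $a_{i+n}=a_i-\kappa$. Then $we_aw^{-1}=e_{wa}$, where
$(wa)_{w(i)}=a_i$.

By \eqref{eq:emb}, $\hR$ is generated by $O$ and the elements
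\begin{equation}\label{eq:gen}
\rho e_a,\qquad\rho^{-1}u_1e_a,\qquad
\theta_{i,a}=
\begin{cases}
d_i^{-1}(r_i-1)e_a&(a_i=a_{i+1}),\\
(d_i+1)r_ie_a&(a_i\ne a_{i+1}).
\end{cases}
\end{equation}
Indeed, $Os_ie_a+Oe_a=O\theta_{i,a}+Oe_a$. The same description holds for
$\hR'$, with $\rho'$, $U_1$ and $\wp(d_i)$.

Choose an $\F_p$-subspace $K\subset k$ with $1\in K$ and
$k=K\oplus\F_p\kappa$. Put $e=\sum_{a\in\Omega\cap K^n}e_a$. This idempotent
commutes with $\hR'$. The map $\wp:K\to k$ is bijective, so multiplication by
$e$ identifies the completion of $k[U]$ with $Oe$, and $\hR'$ with $\hR'e$.
The polynomial $\wp(t)/t$ has no zero on $K$. Hence $U_1/u_1$,
$\wp(d_i)/d_i$ and $(\wp(d_i)+1)/(d_i+1)$ are units in $Oe$. Therefore
$\hR'e$ is generated by
\begin{equation}\label{eq:gen2}
Oe,\qquad\rho'e,\qquad\rho'^{-1}u_1e,\qquad
\theta_{i,a}\quad(a\in\Omega\cap K^n).
\end{equation}

For $a\in\Omega$, define $m(a)\in[0,p-1]^n$ by $a_j\in K+m(a)_j\kappa$, and
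put
\[
I(a)=\{i\in\Z\mid a_i\in K\}=\bigcup_{j=1}^n\bigl(j+m(a)_jn+pn\Z\bigr).
\]
Let $g_a\in\Gamma$ be the unique element that maps $I(a)\cap[1,pn]$
increasingly onto $[1,n]$. It depends only on $m(a)$. We have $g_aa\in K^n$,
and $g_a=1$ if $a\in K^n$.

\begin{lemma}\label{lem:neutral}
The elements $g_ae_a$ and $e_ag_a^{-1}$ lie in $\hR$.
\end{lemma}
\begin{proof}
Call $w\in\Gamma$ \emph{neutral at $a$} if $w=r_i$ and $a_i-a_{i+1}\notin K$,
or if $w=\rho^{-1}$ and $a_1\notin K$. Since $0,\pm1\in K$, formula
\eqref{eq:gen} shows that $we_a$ and $e_aw^{-1}$ then lie in $\hR$. Also $w$
maps $I(a)\cap[1,pn]$ increasingly onto $I(wa)\cap[1,pn]$. So
\begin{equation}\label{eq:neutral}
g_{wa}w=g_a .
\end{equation}
Suppose $m(a)\ne0$. Move the first largest entry of $m(a)$ to position $1$ by
neutral elements $r_i$, and then apply $\rho^{-1}$, which is neutral. This
lowers $\sum_jm(a)_j$ by one. The lemma follows by induction.
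\end{proof}

\begin{lemma}\label{lem:corner}
We have $e\hR e=\hR'e$.
\end{lemma}
\begin{proof}
For a generator $\gamma=e_{a'}\gamma e_a$ of $\hR$, put
$\bar\gamma=g_{a'}\gamma g_a^{-1}$. By Lemma~\ref{lem:neutral}, the elements
$\bar\gamma$ generate $e\hR e$. We compute them.

Elements of $Oe_a$ give elements of $Oe$. By \eqref{eq:neutral}, so do
$\theta_{i,a}$ when $a_i-a_{i+1}\notin K$, $\rho^{-1}u_1e_a$ when
$a_1\notin K$, and $\rho e_a$ when $(\rho a)_1\notin K$.

Let $a_i-a_{i+1}\in K$. Then $g_{r_ia}=g_a$. For a unique $j\in[0,p-1]$, both
$i+jn$ and $i+1+jn$ lie in $I(a)$. The element $g_a$ sends them to $l$ and
$l+1$ for some $l\in[1,n-1]$. Hence $g_ar_ig_a^{-1}=r_l$ and $g_a(d_i)=d_l$,
so $\bar\theta_{i,a}=\theta_{l,g_aa}$.

Let $a_1\in K$. Then $g_a(1)=1$. The element
$g_{\rho^{-1}a}\rho^{-1}g_a^{-1}$ moves each point of $I_0$ to the preceding
one, so it equals $\rho'^{-1}$. Thus $\rho^{-1}u_1e_a$ gives
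$\rho'^{-1}u_1e_{g_aa}$, and $\rho e_{\rho^{-1}a}$ gives $e_{g_aa}\rho'$.

These elements lie in $\hR'e$. Taking $a\in K^n$, we obtain all the
generators \eqref{eq:gen2}.
\end{proof}

\noindent\underline{\it Proof of Theorem~\ref{th:level}.}
For $m\in[0,p-1]^n$, put $e_m=\sum_{m(a)=m}e_a$. These $p^n$ idempotents are
orthogonal with sum $1$. If $m(a)=m$, then $g_ae_mg_a^{-1}=e$. By
Lemmas~\ref{lem:neutral} and~\ref{lem:corner}, $\hR$ is the algebra of
$p^n\times p^n$ matrices over $\hR'$. Taking the sum over all maximal ideals
of $k[U]^W$, we see that $M\mapsto eM$ is the required equivalence. Since
$\rho'^n=\rho^{pn}$ is central, $\rho$ is invertible on $M$ exactly when
$\rho'$ is invertible on $eM$.\qed

\begin{lemma}\label{lem:K}
For an $H_n(\kappa)$-module $M$, the isomorphism class of $eM$ does not
depend on $K$.
\end{lemma}
\begin{proof}
Let $\tilde K$ be another choice, with idempotent $\tilde e$. For $c\in K$,
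define $j(c)\in[0,p-1]$ by $c+j(c)\kappa\in\tilde K$. Then $j(c+1)=j(c)$. For
$a\in\Omega\cap K^n$, let $w_a\in\Gamma$ send $i$ to $i+j(a_i)n$ for
$i\in[1,n]$. Then $w_aa\in\tilde K^n$.

If $w_a$ reverses the order of $i$ and $i'$, then
$a_i-a_{i'}\notin\F_p+\F_p\kappa$. Take a reduced expression of $w_a$ in
$\rho^{\pm1}$ and the affine simple reflections, which are conjugate to the
$r_i$ under powers of $\rho$. By \eqref{eq:gen}, it shows that $w_ae_a$ and
$e_aw_a^{-1}$ lie in $\hR[\rho^{-1}]$. The sum $\sum_aw_ae_a$ commutes with
the $U_i$, the $r_i$ and $\rho'$. So it gives an isomorphism
$eM\to\tilde eM$ of $R'$-modules.
\end{proof}

\section{Proof of Theorem~\ref{th:main} and its corollaries}

\noindent\underline{\it Proof of Theorem~\ref{th:main}.}
Let $\kappa\in\F_p$. The simple objects of the target category in
Theorem~\ref{th:local} are the modules $\boxtimes_zL_\kappa(\bl(z))$ with
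$\bl(z)\in\cP_\kappa$ and $|\bl(z)|=n_z$. Letting $\xi$ vary gives the
bijection for $R$ and the dimension formula. The $x$-support of $L(S,\bl)$
consists of the eigenvalues of $X$ on $S$ and the first coordinates of the
$z$ with $\bl(z)\ne\emptyset$. So $L(S,\bl)$ is an $H$-module exactly when
$(S,\bl)\in\cS_n^\times(\kappa)$. For $\kappa\notin\F_p$, apply
Theorem~\ref{th:level}. Independence of the choices is given by
Lemmas~\ref{lem:indep} and~\ref{lem:K}.\qed

\medskip\noindent\underline{\it Proof of Corollary~\ref{cor:integral}.}
Let $\kappa\ne0$. By Proposition~\ref{pr:center}, the numbers $c^p-c$, for
$c$ an entry of a weight, are the $(ab)^p$ with $\bl(a,b)\ne\emptyset$. Here
$a\ne0$, and the assertion follows. For $\kappa=0$, use
Proposition~\ref{pr:psi}(ii) and \eqref{eq:weyl}.\qed

\medskip\noindent\underline{\it Proof of Corollary~\ref{cor:field}.}
The algebra over $k_0$ is a finite module over a finitely generated central
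subalgebra. So its simple modules are finite-dimensional, and they
correspond to the $\Aut(k/k_0)$-orbits of simple modules over $k$. The
construction of $L(S,\bl)$ commutes with $\Aut(k/k_0)$, except that the
choices $g$ and $K$ are replaced by their conjugates. Since these choices
have no effect, the bijection of Theorem~\ref{th:main} is equivariant.\qed

\medskip\noindent\underline{\it Proof of Corollary~\ref{cor:euler}.}
Let $n=p$ and $\kappa=0$. The relevant partitions are the $p-1$ hooks other
than $(1^p)$. If $p=2$, then $L_0((2))$ is $V_0$ with $x_i=X$, $y_i=Y$ and
$W$ acting trivially. It has dimension $2$.

Let $p>2$. Let $M$ have a basis $v_a$ indexed by the orderings $a$ of $\F_p$,
with $u_iv_a=a_iv_a$ and $wv_a=v_{wa}$ for $w\in\Gamma$. Formula
\eqref{eq:emb} makes $M$ an $H$-module. Let $j(a)\in[1,p-1]$ be the number of
$c\in\F_p$ such that $c+1$ precedes $c$ in $a$. Then $j(\rho a)=j(a)$. The
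coefficient of $v_{r_ia}$ in $s_iv_a$ is $1+(a_{i+1}-a_i)^{-1}$, which vanishes
whenever $j(r_ia)<j(a)$. So $M$ has a filtration with quotients
$M_1,\dots,M_{p-1}$, where $M_j$ is spanned by the $v_a$ with $j(a)=j$.
Counting permutations by cyclic descents gives
$\dim M_j=p\,E(p-1,j-1)<p!$.

By Theorem~\ref{th:main}, a composition factor $L$ of $M$ has $S=0$, since
otherwise its dimension would be $p!$. Thus $\psi(L)=V_z$ for some $z$. On
$M$ we have $x_1\cdots x_p=1$ and $\prod(t-u_i)=t^p-t$. So $z=(1,0)$ by
\eqref{eq:weyl}. The composition factors of $M$ have disjoint sets of
weights, and hence are pairwise non-isomorphic. There are only $p-1$ simple
modules with $\psi(L)=V_{(1,0)}$, namely the $L_0(\lambda)_{(1,0)}$.
Therefore these are the $M_j$.\qed

\end{document}
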